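# Short Proofs of Nearly Optimal Committee Bounds for Bias Minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the voting model of Feldman et al., an expert scores a candidate by subtracting the distance between them from the candidate's quality. Cai and Xue determined, up to a factor depending only on the dimension, how many experts must rank their top $k$ of $m$ candidates for a planner to find one within $\varepsilon$ of the best. We give short, self-contained proofs of both their upper and their lower bound. For the upper bound, sorting the candidates by estimation error replaces linear programming duality and Menger's theorem. For the lower bound, one set of shielding candidates replaces a separate cover for each expert. This also removes the convexity assumption from the lower bound and improves it by a factor exponential in the dimension.

## 1 Introduction

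People who judge others tend to favor those who resemble them. Suppose that a foundation must award one prize and relies on a panel to assess the nominees. Each panelist recognizes good work, but discounts it according to its distance from her own. The foundation sees only the panelists' rankings, and it must appoint the panel before the nominations arrive. How large must the panel be for the winner to be nearly the best nominee?

Feldman, Mansour, Nisan, Oren and Tennenholtz [3] formalized this as the *universal committee problem*. Experts and candidates are points of a metric space, and distance measures bias. The *regret* is the gap in quality between the best candidate and the chosen one. For $m$ candidates in $[0,1]^d$ and regret $\varepsilon$, their arguments place the optimal committee size between $\Omega(\max\{m,\varepsilon^{-d}\})$ and $O(m^d\varepsilon^{-d})$, with constants depending on $d$.

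Cai and Xue [2] closed this gap. When each expert ranks her top $k$ candidates and $m/k$ is large enough in terms of $d$, the answer is $\Theta(m/(k\varepsilon^d))$. Their two main theorems give such bounds for convex subsets of normed spaces. The proof of the upper bound passes through a dual linear program, two graphs on the candidates and Menger's theorem. The proof of the lower bound builds a cover for each expert in a small ball and checks the resulting instance in six lemmas.

### 1.1 Our Results

We reprove both theorems, with constants at least as good, using little beyond the triangle inequality.

For the upper bound (Theorem 4.1), we guess any quality vector that explains the ballots and sort the candidates by the error of this guess. Suppose that neighboring experts are within distance $\delta$. Between two candidates who received first-place votes, the error can then rise by at most $2\delta$ in any $k$ steps of the sorted list. Its total rise is therefore $O(\delta m/k)$, and the theorem follows.

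For the lower bound (Theorem 5.1), we hide a bump in quality inside a ball that contains few experts, so that no ballot changes when the bump is turned upside down. A single set of candidates, placed on some of the experts outside the ball, screens off the entire bump. The cost of screening is thus paid once, rather than once per expert. The resulting bound exceeds that of [2] by a factor of at least $4^d$, and it holds for nonconvex spaces and randomized voting rules.

We do not revisit the multi-winner and multi-round extensions in [2].

## 2 Related Work

The closest work is [2], which contains the only earlier proofs of these bounds that we know of. We reuse several ideas from [2] and [3], and we identify them after each theorem. No result of either paper is assumed.

Our lower bound divides space into narrow cones and keeps the nearest point in each. This is the construction behind Yao graphs [5], and a similar use of cones appears in Stone's analysis of nearest-neighbor rules [4]. Black and So [1, Lemma 2.2] use the same radial triangle inequality as our Lemma 5.2 in learning a point set from nearest-neighbor queries.

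## 3 Preliminaries

### 3.1 Model

Let $\Theta$ be a nonempty subset of a real normed space. Fix $\varepsilon>0$ and integers $m\ge2$ and $1\le k\le m$. (With one candidate there is nothing to decide.) A *committee* $E$ is a finite collection of experts in $\Theta$, and we identify each expert with her location. Candidate $j\in[m]$ has a known location $c_j\in\Theta$ and an unknown quality $q_j\in\mathbb R$. As in [2], locations may coincide.

Expert $e$ gives candidate $j$ the *score* $q_j-\|e-c_j\|$. Her *ballot* lists the $k$ highest-scoring candidates from best to worst, with ties broken arbitrarily. A *favorite* is a candidate who heads some ballot.

A *voting rule* sees the locations and the ballots and selects a candidate $a$, incurring regret $\max_j q_j-q_a$. A committee is *universal with regret $\varepsilon$* under a rule if the regret is at most $\varepsilon$ for all candidate locations, qualities and ways of breaking ties.

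### 3.2 Minimal Regret Voting Rule

A vector in $\mathbb R^m$ is *consistent* if, taken as the quality vector, it could have produced the observed ballots. The *minimal regret rule* [2, 3] selects a candidate $a$ minimizing
$$R(a)=\sup_{q\text{ consistent}}\ \max_{j\ne a}\,(q_j-q_a).$$
The true quality vector is consistent. Hence this rule has regret at most $\varepsilon$ whenever some candidate has $R(a)\le\varepsilon$.

### 3.3 Covers and Packings

An *$r$-cover* of $S$ is a subset of $S$ that has a point within distance $r$ of every point of $S$. An *$r$-packing* of $S$ is a subset whose points are pairwise at distance at least $r$. We write $N(S,r)$ for the least size of an $r$-cover and $M(S,r)$ for the greatest size of an $r$-packing.

Let $\nu=N(B,1/4)$, where $B$ is the closed unit ball. In dimension $d$, comparing volumes gives $\nu\ge4^d$.

## 4 General Upper Bound

**Theorem 4.1.** *Let $\Theta$ be convex, with $N=N(\Theta,\varepsilon/2)$ finite. There is a committee of at most*
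$$4\left\lceil\frac{m-1}{k}\right\rceil(N-1)+1$$
*experts that is universal with regret $\varepsilon$ under the minimal regret rule.*

The bound in [2, Section 4] is $(8(m-1)/k+1)(N-1)$. Ours is no larger when $N\ge2$, because $(m-1)/k\ge1/2$ and $\lceil x\rceil\le2x$ for $x\ge1/2$. When $N=1$, the expression in [2] vanishes and must be read as $1$, since an empty committee reveals nothing about the qualities.

The plan is to show that two consistent vectors differ by nearly the same amount on every favorite. Any consistent vector can then be used to pick a nearly best favorite. If the experts cover $\Theta$, no other candidate is much better.

The committee and the use of an arbitrary consistent vector are due to Cai and Xue. So is the idea of deleting $k-1$ candidates and finding two neighboring experts who disagree. What is new is the choice of whom to delete: *candidates who are consecutive in the order of their errors*. This gives the estimate directly, with no need to find short paths between candidates or to relate path lengths to regret.

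### 4.1 Proof of Theorem 4.1

Call a committee *$\delta$-connected* if any two of its experts are joined by a chain of experts in which each step has length at most $\delta$. Put $L=\lceil(m-1)/k\rceil$.

**Lemma 4.2.** *Let $p$ and $q$ be consistent with the ballots of a $\delta$-connected committee, and let $u=q-p$. Then $u_b-u_a\le2\delta L$ for all favorites $a$ and $b$.*

*Proof.* Renumber the candidates so that $u_1\le\dots\le u_m$. We may assume that $a<b$. One can get from $a$ to $b$ in at most $L$ steps of size at most $k$, so it suffices to show that
$$u_t-u_s\le2\delta\qquad\text{whenever } a\le s<t\le b \text{ and } t-s\le k.$$

Cross out candidates $s+1,\dots,t-1$. There are fewer than $k$ of them, so a name remains on every ballot. Call an expert *low* if her first remaining name is at most $s$, and *high* if it is at least $t$.

An expert who ranks $a$ first is low, and one who ranks $b$ first is high. A chain between these two therefore contains a low expert $e$ and a high expert $e'$ with $\|e-e'\|\le\delta$. Let $i\le s$ and $j\ge t$ be their respective first remaining names. Then $e$ prefers $i$ to $j$, and $e'$ prefers $j$ to $i$. By the consistency of $q$ and of $p$,
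$$q_j-q_i\le\|e-c_j\|-\|e-c_i\|,\qquad p_j-p_i\ge\|e'-c_j\|-\|e'-c_i\|.$$
Subtracting and applying the triangle inequality gives
$$u_t-u_s\le u_j-u_i\le2\|e-e'\|\le2\delta.\qquad\square$$

*Proof of Theorem 4.1.* Take an $(\varepsilon/2)$-cover of $\Theta$ of size $N$, and join two of its points when they are within distance $\varepsilon$. This graph is connected. Otherwise, the closed $(\varepsilon/2)$-balls around one component and those around the remaining points would split the convex set $\Theta$ into two disjoint, nonempty, relatively closed sets.

Choose a spanning tree and divide each of its edges into $4L$ equal segments. Place an expert at every vertex and every division point. These $4L(N-1)+1$ experts lie in $\Theta$ by convexity, and they form a $\delta$-connected committee with $\delta=\varepsilon/(4L)$.

Given the ballots, fix a consistent vector $p$ and let $a$ maximize $p_a$ among the favorites. Consider any consistent $q$ and any candidate $j$. Some expert $e$ is within $\varepsilon/2$ of $c_j$. If $b$ heads her ballot, then
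$$q_j-\varepsilon/2\le q_j-\|e-c_j\|\le q_b-\|e-c_b\|\le q_b.$$
By Lemma 4.2 and the choice of $a$,
$$q_b-q_a\le p_b-p_a+2\delta L\le\varepsilon/2.$$
Thus $q_j-q_a\le\varepsilon$. Since $q$ and $j$ were arbitrary, $R(a)\le\varepsilon$. $\square$

## 5 General Lower Bound

**Theorem 5.1.** *Suppose that $\operatorname{diam}(\Theta)>6\varepsilon$ and that $\nu$ is finite. Every committee that is universal with regret $\varepsilon$ under some voting rule has at least*
$$M(\Theta,12\varepsilon)\left(\left\lfloor\frac mk\right\rfloor-\nu\right)$$
*experts. The same holds for randomized rules and expected regret.*

The theorem in [2, Section 5] assumes that $\Theta$ is convex, $\operatorname{diam}(\Theta)\ge12\varepsilon$, $m\ge k(\nu+1)$ and the rule is deterministic. It gives the bound $M(\Theta,24\varepsilon)\big(\frac{m}{k(\nu+1)}-1\big)$. Theorem 5.1 implies this with a factor of $\nu+1$ to spare, because $M(\Theta,12\varepsilon)\ge M(\Theta,24\varepsilon)$ and
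$$\left\lfloor\frac mk\right\rfloor-\nu>(\nu+1)\left(\frac{m}{k(\nu+1)}-1\right).$$

In a ball with too few experts, we let the qualities follow either a bump function or its negative. Each expert inside the ball ranks only candidates at her own location. Each expert outside it ranks only candidates who are off the bump.

The strategy of hiding two quality vectors in a sparsely staffed region is from [3]. Cai and Xue placed $k$ candidates on each nearby expert, let quality vary linearly with distance from the center, and added candidates to shield against distant experts. What is new is that *one shield, located at the distant experts themselves, protects the whole bump*. This dispenses with the per-expert covers, their projection onto a sphere, and the check that the projected points lie in $\Theta$.

### 5.1 Proof of Theorem 5.1

The open balls of radius $6\varepsilon$ around the points of a $(12\varepsilon)$-packing are disjoint. It therefore suffices to show that every open ball of radius $6\varepsilon$ centered in $\Theta$ contains at least $\lfloor m/k\rfloor-\nu$ experts. Suppose that one contains fewer, and translate its center to $0$. Call an expert $e$ *inner* if $\|e\|<6\varepsilon$, and *outer* otherwise.

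**Lemma 5.2.** *There is a nonempty set $W\subseteq\Theta$ of at most $\nu$ points, each of norm at least $3\varepsilon$, such that every outer expert $e$ has some $w\in W$ with $\|e-w\|\le\|e\|-3\varepsilon$.*

*Proof.* If there are no outer experts, take one point of $\Theta$ of norm at least $3\varepsilon$. It exists because $\operatorname{diam}(\Theta)>6\varepsilon$.

Otherwise, write $\hat e=e/\|e\|$ for the direction of an outer expert $e$. A smallest $(1/4)$-cover of $B$ divides the outer experts into at most $\nu$ classes, such that directions in the same class are within $1/2$ of each other. Let $W$ consist of one expert of least norm from each class. If $w$ represents the class of $e$, then $6\varepsilon\le\|w\|\le\|e\|$. The triangle inequality through the point $\|w\|\hat e$ gives
$$\|e-w\|\le(\|e\|-\|w\|)+\|w\|\,\|\hat e-\hat w\|\le\|e\|-\tfrac12\|w\|\le\|e\|-3\varepsilon.\qquad\square$$

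Call the origin, the points of $W$ and the locations of the inner experts *sites*. There are at most $\lfloor m/k\rfloor$ sites, so we can distribute the $m$ candidates among them with at least $k$ at each. Define
$$\phi(c)=\tfrac34\max\{3\varepsilon-\|c\|,\,0\},$$
and consider the two quality vectors $q^+_j=\phi(c_j)$ and $q^-_j=-\phi(c_j)$. Let all experts break ties by candidate index.

#### Inner experts rank only candidates at their own location

The function $\phi$ is $\frac34$-Lipschitz. Hence, for an inner expert $e$ and any site $c\ne e$,
$$\pm\phi(c)-\|e-c\|<\pm\phi(e).$$
Under either quality vector, the candidates located at $e$ tie with each other and strictly outscore everyone else. There are at least $k$ of them, so her ballot is the same under $q^+$ and $q^-$.

#### Outer experts rank only candidates of quality zero

Let $e$ be an outer expert, and take $w\in W$ as in Lemma 5.2. The candidates at $w$ have quality zero. For any site $c$ with $\phi(c)>0$, we have $\phi(c)<3\varepsilon-\|c\|$, and so
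$$\pm\phi(c)-\|e-c\|<(3\varepsilon-\|c\|)-(\|e\|-\|c\|)=3\varepsilon-\|e\|\le-\|e-w\|.$$
Thus the $k$ or more candidates at $w$ strictly outscore every candidate of nonzero quality, and no such candidate appears on her ballot. All other candidates have the same scores under $q^+$ and $q^-$, so her ballot is also the same under both.

#### No choice is good under both quality vectors

The best quality under $q^+$ is $9\varepsilon/4$, attained at the origin. The best quality under $q^-$ is $0$, attained on $W$. Selecting a candidate located at $c$ therefore incurs regret $9\varepsilon/4-\phi(c)$ under $q^+$ and regret $\phi(c)$ under $q^-$.

The voting rule receives the same input in both cases, so its two regrets sum to $9\varepsilon/4$. For a randomized rule, the same is true of the two expected regrets. One of them is at least $9\varepsilon/8>\varepsilon$, a contradiction. $\square$
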